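\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stability Thresholds for Quasineutral Plasmas\\ with Thermalized Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Vlasov--Poisson system for ions with thermalized electrons on the torus of dimension $d\le3$, and ask how large a rough perturbation of the data can be without affecting the quasineutral limit. Griffin-Pickering and Iacobelli proved that perturbations of Wasserstein size $\exp(-C\e^{-\zeta})$ are admissible, where $\e$ is the Debye length and $\zeta=2$, $\zeta=11$ and $\zeta\ge62$ in dimensions one, two and three. Under weaker hypotheses we obtain, respectively, $\zeta=1$, every $\zeta>1$, and $\zeta=2$. If the reference densities are uniformly H\"older continuous, as in the analytic and Penrose stable settings, we obtain $\zeta=1$ in all three dimensions. An example shows that no exponent below $1$ is admissible.

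The proof applies velocity averaging to the difference of two solutions. This removes the density of the perturbed solution from the growth rate in the stability estimate. We also use a contraction property of the Poisson--Boltzmann equation in dimension one, and a cancellation along characteristics in dimension two.
\end{abstract}

\section{General Overview}

\subsection{The Vlasov--Poisson System for Ions}

On the time scale of the ions, the electrons of a plasma may be regarded as being in thermal equilibrium. The distribution function $f_\e(t,x,v)$ of the ions then solves the \emph{Vlasov--Poisson system with massless electrons} (VPME):
\begin{equation}\label{eq:vpme}
\begin{cases}
\partial_tf_\e+v\cdot\nabla_xf_\e+E_\e\cdot\nabla_vf_\e=0,\qquad E_\e=-\nabla U_\e,\\
\e^2\Delta U_\e=e^{U_\e}-\rho_{f_\e},\qquad \rho_{f_\e}=\int_{\R^d}f_\e\di v,\\
f_\e|_{t=0}=f_{0,\e}.
\end{cases}
\end{equation}
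Here $x\in\T^d=(\R/\Z)^d$, $v\in\R^d$, the datum is a probability measure, and $\e\in(0,1]$ is the Debye length. Global weak solutions with measure data were constructed for $d=1$ in \cite{IHK1}. For $d=2,3$ the system is globally well-posed in the class of solutions with bounded density \cite{GPI-WP,GPI}.

\subsection{The Quasineutral Limit}

Setting $\e=0$ in \eqref{eq:vpme} gives the \emph{kinetic isothermal Euler} system
\begin{equation}\label{eq:kise}
\partial_tg+v\cdot\nabla_xg-\nabla_x(\log\rho_g)\cdot\nabla_vg=0 .
\end{equation}
The force in \eqref{eq:kise} loses a derivative with respect to the density, and the limit $\e\to0$ holds only for special data. The two main approaches are due to Grenier \cite{Grenier96}, for data analytic in $x$, and to Han-Kwan and Rousset \cite{HKR}, for Sobolev data satisfying a Penrose condition. The obstruction is the two-stream instability. Han-Kwan and Hauray \cite{HKH} used it to show that a perturbation of size $\e^N$ can destroy the limit, for any $N$. Their argument is extended to the nonlinear coupling of \eqref{eq:vpme} in \cite[Appendix B]{GPI}.

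\subsection{Rough Perturbations}

Suppose that the limit holds for a family of reference solutions $g_\e$. We look for a threshold $\eta(\e)$, as large as possible, such that it also holds for rough data with $W_1(f_{0,\e},g_{0,\e})\le\eta(\e)$.

\subsubsection{Electrons}
In the electron model, $e^{U_\e}$ is replaced by $1$. Han-Kwan and Iacobelli obtained $\eta=\exp(-C/\e)$ for $d=1$ \cite{IHK1}, and a double exponential for $d=2,3$ \cite{IHK2}. Iacobelli \cite{Iac22} reduced the latter to $\exp(-C\e^{-\zeta})$ by means of kinetic Wasserstein distances. The exponent depends on the available bounds for the perturbed density; see the recent survey \cite{Iac26}.

\subsubsection{Ions}
For \eqref{eq:vpme}, the first thresholds were a double exponential for $d=1$ \cite{IHK1} and a quadruple exponential for $d=2,3$ \cite{GPI-MFQN}. The best result known to us is that of Griffin-Pickering and Iacobelli \cite[Theorem 1.2]{GPI}, who reached $\exp(-C\e^{-\zeta})$ with the exponents in Table~\ref{tab}. They leave the optimal exponent open, also for $d=1$ \cite[Remark 1.9]{GPI}.

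\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $d=1$ & $d=2$ & $d=3$\\ \hline
Stability, bounded reference density \cite{GPI} & $2$ & $11$ & $62$ or more\\ \hline
Stability, bounded reference density (Theorem~\ref{thm:main}) & $1$ & any $\zeta>1$ & $2$\\ \hline
Stability, H\"older reference density (Theorem~\ref{thm:main}) & $1$ & $1$ & $1$\\ \hline
Instability (Theorem~\ref{thm:sharp}) & any $\zeta<1$ & any $\zeta<1$ & any $\zeta<1$\\ \hline
\end{tabular}
\caption{The exponent $\zeta$ in the size $\exp(-C\e^{-\zeta})$ of the perturbation, for ions.}\label{tab}
\end{table}

\subsection{Main Result}

Weak solutions and the distance $W_1$ are defined in Section~\ref{sec:prel}.

\begin{hyp}\label{hyp}
Let $1\le d\le3$, $T,C_0>0$, $k>d$ and $p\ge0$. For every sufficiently small $\e$, let $g_\e$ and $f_\e$ be weak solutions of \eqref{eq:vpme} on $[0,T]$, with data $g_{0,\e}$ and $f_{0,\e}$, such that:
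\begin{itemize}
\item[(H1)] $\int_0^T\|\rho_{g_\e}(t)\|_{L^\infty}\di t\le C_0$.
\item[(H2)] $\sup_{t\le T}W_1(g_\e(t),g(t))\to0$ as $\e\to0$, where $g$ is a weak solution of \eqref{eq:kise}.
\item[(H3)] If $d=2,3$, then $f_{0,\e}\le\e^{-p}(1+|v|)^{-k}$, and $\rho_{f_\e}\in L^\infty([0,T]\times\T^d)$ for each $\e$. If $d=1$, then $f_\e$ may be any measure solution.
\end{itemize}
\end{hyp}

We also consider a stronger form of (H1), in which $\alpha\in(0,1)$ is arbitrary:
\begin{itemize}
\item[(H1)$_\alpha$] $\int_0^T\|\rho_{g_\e}(t)\|_{C^{0,\alpha}}\di t\le C_0$, where $\|\cdot\|_{C^{0,\alpha}}=\|\cdot\|_{L^\infty}+[\,\cdot\,]_\alpha$.
\end{itemize}

\begin{theorem}\label{thm:main}
There is a constant $C_*\ge1$, depending only on $d,k,p$ (and on $\alpha$ when \emph{(H1)}$_\alpha$ is used), with the following property. Let Assumption~\ref{hyp} hold, and set
\begin{equation}\label{eq:eta}
\eta(\e)=\begin{cases}
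\exp(-C_*C_0\,\e^{-1}) & \text{Case A: $d=1$, or \emph{(H1)}$_\alpha$ holds},\\
\exp(-C_*C_0\,\e^{-1}|\log\e|^{1/2}) & \text{Case B: } d=2,\\
\exp(-C_*C_0^2\,\e^{-2}) & \text{Case C: } d=3.
\end{cases}
\end{equation}
If $W_1(f_{0,\e},g_{0,\e})\le\eta(\e)$, then for all sufficiently small $\e$
\begin{equation}\label{eq:main}
\sup_{t\le T}W_1(f_\e(t),g_\e(t))\le\eta(\e)^{1/40}.
\end{equation}
In particular $\sup_{t\le T}W_1(f_\e(t),g(t))\to0$ as $\e\to0$.
\end{theorem}

Case A is optimal up to the value of $C_*$. To state this, let $\mu(v)$ be the uniform probability density on $\{\frac1{10}<|v_1|<\frac15\}\times(-\frac12,\frac12)^{d-1}$. The stationary family $g_\e=g=\mu$ satisfies (H2), and (H1)$_\alpha$ with $C_0=T$. Theorem~\ref{thm:main} therefore allows perturbations of size $\exp(-C_*T/\e)$.

\begin{theorem}\label{thm:sharp}
Let $1\le d\le3$ and $T>0$. There are $c_0>0$ and, along a sequence $\e\to0$, solutions $f_\e$ of \eqref{eq:vpme} on $[0,T]$, bounded by $5$ and supported in $\{|v|\le1\}$, such that
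\[
W_1(f_{0,\e},\mu)\le\exp\Big(-\frac{T}{4\e}\Big),\qquad W_1(f_\e(T),\mu)\ge c_0 .
\]
\end{theorem}

\begin{remark}[Comparison of hypotheses]
In \cite{GPI} one assumes (H1) and (H2). For $d=2,3$ one assumes in addition a uniform moment of order greater than $2$ for $g_{0,\e}$, and a uniform bound for $(1+|v|)^kf_{0,\e}$ in $L^1\cap L^\infty$ with $k>d$. Such data $f_{0,\e}$ have a unique global solution with bounded density \cite[Remark 1.10]{GPI}, and it satisfies (H3). Hence Theorem~\ref{thm:main} applies whenever \cite[Theorem 1.2]{GPI} does.
\end{remark}

\begin{remark}[What remains open]
Under (H1) alone, the infimum of the admissible exponents is $1$ for $d=1,2$, and lies in $[1,2]$ for $d=3$. We do not determine it for $d=3$. Nor do we know whether the logarithm in Case B is needed.
\end{remark}

\subsubsection{The Analytic and Penrose Stable Cases}

\begin{cor}\label{cor}
Let $1\le d\le3$. Assume \emph{(H2)} and \emph{(H3)}, and suppose that $\rho_{g_\e}$ is bounded in $L^1(0,T;H^s(\T^d))$ for some $s>d/2$. Then there is $C>0$ such that $W_1(f_{0,\e},g_{0,\e})\le e^{-C/\e}$ implies $\sup_{t\le T}W_1(f_\e(t),g(t))\to0$.
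\end{cor}

The two applications in \cite[Corollaries 1.6 and 1.7]{GPI} concern analytic and Penrose stable reference data. According to \cite[Sections 6.2 and 6.3]{GPI}, where the methods of \cite{Grenier96,HKR} are invoked, both families satisfy (H2). Their densities are bounded, respectively, in an analytic norm and in $L^2(0,T;H^{2m})$ with $2m>4+d/2$. So Corollary~\ref{cor} lowers the exponent to $1$ in both applications.

\paragraph{Structure of the Proof.}
The aim is to show that perturbations grow no faster than at the plasma frequency $\e^{-1}$.

\medskip\noindent\textbf{Dimension $d=1$:} We show that the map from the ion density to the electron density is $1$-Lipschitz for $W_1$ (Lemma~\ref{lem:contraction}). Hauray's weak-strong argument \cite{Hauray} then applies to each species separately.

\medskip\noindent\textbf{Dimension $d=2,3$:} We work in Loeper's framework \cite{Loeper}. Positions and velocities are weighted differently, as in \cite{IHK1,Iac22}; see also \cite{HM}. In \cite{Iac22,GPI} the growth rate contains $\|\rho_{f_\e}\|_{L^\infty}$, and this is the origin of the large exponents. We proceed as follows.
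\begin{itemize}
\item[(i)] We prove a Loeper-type estimate whose main term involves only the densities averaged at a scale $\ell$ (Proposition~\ref{prop:coarse}). If $\ell$ is a power of $\e$ and the solutions are exponentially close, these averages are controlled by $\rho_{g_\e}$. Averaged density bounds also appear in work on mean field limits \cite{HJ}.
\item[(ii)] The error term involves the difference of the densities in $\dot H^{-7/8}$. We bound it \emph{linearly} by the distance between the flows (Proposition~\ref{prop:avg}). This is a Lagrangian version, one derivative lower, of the averaging lemmas of \cite{GLPS,DL}. For their use in the Cauchy theory of Vlasov--Poisson, see \cite{Tae}.
\item[(iii)] It remains to control the modulus of continuity of the reference field, and only this step distinguishes the three cases. In Case B we exchange a derivative of the Coulomb kernel for a time derivative along trajectories. Devices of this kind go back to Glassey and Strauss \cite{GS}, and Champagnat and Jabin \cite{CJ} used integration along trajectories to treat rough forces. In the plane, the remainder in this exchange involves only the divergence of the kernel.
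\end{itemize}

\paragraph{Outline of the Paper.}
Section~\ref{sec:prel} recalls known facts. Section~\ref{sec:field} contains the elliptic estimates, and Section~\ref{sec:char} the estimates along characteristics. They are combined into stability estimates in Section~\ref{sec:stab}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Theorem~\ref{thm:sharp} is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

Throughout, $C$ denotes a constant depending only on $d,k,p,\alpha$.

\subsection{The Torus and Wasserstein Distances}

Functions on $\T^d$ are identified with periodic functions on $\R^d$, and $|x|$ denotes the periodic distance to $0$ when $x\in\T^d$. For probability measures on $\T^d$ or $\T^d\times\R^d$, $W_q^q$ is the minimum over all couplings of the mean $q$-th power of the distance; it may be infinite. On phase space the distance is $|x-x'|+|v-v'|$.

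We write $\|\phi\|_{\dot H^s}^2=\sum_{m\ne0}|2\pi m|^{2s}|\hat\phi(m)|^2$, which is non-decreasing in $s$. Loeper's inequality \cite[Theorem 2.9]{Loeper} states that, for probability densities,
\begin{equation}\label{eq:loeper}
\|\rho_1-\rho_2\|_{\dot H^{-1}}\le\max_i\|\rho_i\|_{L^\infty}^{1/2}\,W_2(\rho_1,\rho_2).
\end{equation}
Fix a smooth radial probability density $\chi$ supported in the unit ball, and let $\chi_\ell=\ell^{-d}\chi(\cdot/\ell)$ for $0<\ell<1/4$. Convolution with $\chi_\ell$ does not increase $W_2$, and
\begin{equation}\label{eq:moll}
\|\phi-\chi_\ell*\phi\|_{\dot H^s}\le C\ell^{1/8}\|\phi\|_{\dot H^{s+1/8}},\qquad
\|\chi_\ell*(\rho_1-\rho_2)\|_{L^\infty}\le C\ell^{-d-1}W_2(\rho_1,\rho_2).
\end{equation}

\subsection{The Poisson--Boltzmann Equation}

Let $-\Delta G=\delta_0-1$ on $\T^d$ and $K=-\nabla G$. For $d=1$, $K(x)=\frac12\operatorname{sgn}x-x$ on $[-\frac12,\frac12]$, with $K(0)=0$. For $d=2,3$, $|K|\le C|x|^{1-d}$ and $|\nabla K|\le C|x|^{-d}$.

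Let $\rho$ be a bounded probability density or, if $d=1$, any probability measure. Then $\e^2\Delta U=e^U-\rho$ has a unique Lipschitz solution $U[\rho]$. The electron density $n[\rho]=e^{U[\rho]}$ and the field $E[\rho]=-\nabla U[\rho]$ satisfy
\begin{equation}\label{eq:basic}
\int_{\T^d}n[\rho]=1,\qquad\|n[\rho]\|_{L^\infty}\le\|\rho\|_{L^\infty},\qquad E[\rho]=\e^{-2}K*(\rho-n[\rho]);
\end{equation}
see \cite[Propositions 3.1, 3.2 and Lemma 3.3]{GPI}. The last formula defines $E[\rho]$ at every point. For $0<r\le1/2$, the usual bounds for the Poisson equation give
\begin{equation}\label{eq:loglip}
\|E[\rho]\|_{L^\infty}\le C\e^{-2}\|\rho\|_{L^\infty},\qquad
|E[\rho](x)-E[\rho](y)|\le C\e^{-2}\|\rho\|_{L^\infty}\big(|\log r|\,|x-y|+r\big).
\end{equation}
The second bound is the log-Lipschitz estimate combined with $s\log(1/s)\le s|\log r|+r$. For $d=2,3$ we have $|K|\le C\chi_\ell*|\cdot|^{1-d}$ outside $B_\ell$. Hence, for $\rho\ge0$,
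\begin{equation}\label{eq:Kcoarse}
\|K*\rho\|_{L^\infty}\le C\big(\|\chi_\ell*\rho\|_{L^\infty}+\ell\|\rho\|_{L^\infty}\big).
\end{equation}

\subsection{Weak Solutions and Characteristics}

A weak solution of \eqref{eq:vpme} is a narrowly continuous curve $f(t)$ of probability measures that solves the Vlasov equation in distributions, with field $E_f=E[\rho_f]$. By the superposition principle \cite{Ambrosio}, if $\int_0^T\sup_x|E_f|\di t<\infty$, then $f(t)$ is the law of a random solution of $\dot X=V$, $\dot V=E_f(t,X)$.

If $\rho_f\in L^1(0,T;L^\infty)$, the field is log-Lipschitz with an integrable constant. The characteristics then form a unique volume-preserving flow $Z_f(t,z)=(X_f,V_f)$, where $z=(x,v)$, and $f(t)=Z_f(t)_\#f_0$. We always lift this flow to $\R^d\times\R^d$.

\section{Estimates for the Electric Field}\label{sec:field}

In this section $U_i,n_i,E_i$ stand for $U[\rho_i],n[\rho_i],E[\rho_i]$, and $u=U_1-U_2$.

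\subsection{Case $d=1$}

\begin{lemma}\label{lem:contraction}
For probability measures $\rho_1,\rho_2$ on $\T$, we have $W_1(n_1,n_2)\le W_1(\rho_1,\rho_2)$.
\end{lemma}

\begin{proof}
The function $b=\int_0^1e^{U_2+\theta u}\di\theta$ is continuous and positive. It satisfies $n_1-n_2=bu$ and $-\e^2u''+bu=\rho_1-\rho_2$. Given $\phi\in C^1(\T)$ with $|\phi'|\le1$, let $\psi\in C^2(\T)$ solve $-\e^2\psi''+b\psi=b\phi$. Then
\[
\int\phi\,(n_1-n_2)\di x=\int u\,(-\e^2\psi''+b\psi)\di x=\int\psi\di(\rho_1-\rho_2).
\]
By Kantorovich duality it suffices to show that $|\psi'|\le1$. Let $x_0$ be a maximum point of $\psi'$. Then $\psi''(x_0)=0$, so $\psi(x_0)=\phi(x_0)$. If $\psi'(x_0)>1$, then $\psi>\phi$ immediately to the right of $x_0$. There $\psi''=\e^{-2}b(\psi-\phi)>0$, which contradicts maximality. Thus $\psi'\le1$, and replacing $\phi$ by $-\phi$ gives $\psi'\ge-1$.
\end{proof}

\begin{prop}\label{prop:field1}
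Let $\rho_1,\rho_2$ be probability measures on $\T$ with $\|\rho_2\|_{L^\infty}\le a$. If the random variables $X_1,X_2$ have laws $\rho_1,\rho_2$, then
\[
\EE|E_1(X_1)-E_2(X_2)|\le20\,a\,\e^{-2}\,\EE|X_1-X_2|.
\]
\end{prop}

\begin{proof}
We follow \cite{Hauray}. The kernel has slope $-1$ away from $0$ and oscillation $1$, so
\[
|K(q_1)-K(q_2)|\le|q_1-q_2|+\one_{\{|q_2|\le|q_1-q_2|\}}.
\]
Let $(\nu_1,\nu_2)$ be either $(\rho_1,\rho_2)$ or $(n_1,n_2)$; in both cases $\nu_2\le a$. Let $(Y_1,Y_2)$ be an optimal coupling of $\nu_1,\nu_2$, independent of $(X_1,X_2)$. Put $R=|X_1-X_2|$ and $S=|Y_1-Y_2|$. Then
\begin{align*}
\EE|K*\nu_1(X_1)-K*\nu_2(X_2)|&\le\EE\big[R+S+\one_{\{|X_2-Y_2|\le2R\}}+\one_{\{|X_2-Y_2|\le2S\}}\big]\\
&\le(1+4a)(\EE R+\EE S).
\end{align*}
Here we conditioned on $(X_1,X_2)$ for the first indicator, and on $(Y_1,Y_2)$ for the second. By Lemma~\ref{lem:contraction}, $\EE S\le\EE R$ in both cases. We conclude by \eqref{eq:basic}, since $a\ge1$.
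\end{proof}

\subsection{Case $d=2,3$: Stability in Terms of Averaged Densities}

The first bound in \eqref{eq:crude} below is \cite[Proposition 3.2(ii)]{GPI}. The new estimate is \eqref{eq:coarse}.

\begin{prop}\label{prop:coarse}
Let $\rho_1,\rho_2\le M$ be probability densities. Then
\begin{equation}\label{eq:crude}
\|E_1-E_2\|_{L^2}\le\e^{-2}M^{1/2}W_2(\rho_1,\rho_2),\qquad\|n_1-n_2\|_{L^2}\le\e^{-1}M\,W_2(\rho_1,\rho_2).
\end{equation}
If moreover $\chi_\ell*\rho_i\le b$ for $i=1,2$, then
\begin{equation}\label{eq:coarse}
\|E_1-E_2\|_{L^2(\rho_1)}\le\e^{-2}\,b\,W_2(\rho_1,\rho_2)+C\e^{-3}M\ell^{1/8}\|\rho_1-\rho_2\|_{\dot H^{-7/8}}.
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma=\rho_1-\rho_2$. Testing $-\e^2\Delta u+n_1-n_2=\sigma$ with $u$ gives
\[
\e^2\|\nabla u\|_{L^2}^2+\int(n_1-n_2)u\le\|\sigma\|_{\dot H^{-1}}\|\nabla u\|_{L^2}.
\]
Since $n_i\le M$, we have $(n_1-n_2)^2\le M(n_1-n_2)u$. Therefore
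\begin{equation}\label{eq:energy}
\|\nabla u\|_{L^2}\le\e^{-2}\|\sigma\|_{\dot H^{-1}},\qquad\|n_1-n_2\|_{L^2}\le\e^{-1}M^{1/2}\|\sigma\|_{\dot H^{-1}},
\end{equation}
and \eqref{eq:crude} follows from \eqref{eq:loeper}.

For \eqref{eq:coarse} we may assume $b\le M$. By Jensen's inequality, $\int|\chi_\ell*\nabla u|^2\rho_1\le\int|\nabla u|^2\,\chi_\ell*\rho_1$. Together with \eqref{eq:moll}, this gives
\[
\|\nabla u\|_{L^2(\rho_1)}\le b^{1/2}\|\nabla u\|_{L^2}+CM^{1/2}\ell^{1/8}\|\nabla u\|_{\dot H^{1/8}}.
\]
For the first term, we apply \eqref{eq:loeper} to the densities $\chi_\ell*\rho_i$ and use \eqref{eq:moll} again:
\[
\e^2\|\nabla u\|_{L^2}\le\|\sigma\|_{\dot H^{-1}}\le b^{1/2}W_2(\rho_1,\rho_2)+C\ell^{1/8}\|\sigma\|_{\dot H^{-7/8}}.
\]
For the second term, the equation and \eqref{eq:energy} give
\[
\e^2\|\nabla u\|_{\dot H^{1/8}}\le\|\sigma\|_{\dot H^{-7/8}}+\|n_1-n_2\|_{L^2}\le2\e^{-1}M^{1/2}\|\sigma\|_{\dot H^{-7/8}}.\qedhere
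\]
\end{proof}

\subsection{Case $d=2,3$: H\"older Densities}

The next estimate needs no lower bound on $\rho$, so vacuum is allowed.

\begin{lemma}\label{lem:holder}
If $\rho\in C^{0,\alpha}(\T^d)$ is a probability density, then $\|\nabla E[\rho]\|_{L^\infty}\le C\e^{-2}\|\rho\|_{C^{0,\alpha}}$.
\end{lemma}

\begin{proof}
Let $A=\|\rho\|_{L^\infty}\ge1$, $\lambda=\e A^{-1/2}$ and $w=1+\log A-U[\rho]$. We view $w$ as a periodic $C^{2,\alpha}$ function on $\R^d$. By \eqref{eq:basic}, $w\ge1$ and $|\Delta w|\le\lambda^{-2}$.

On any ball $B_R(x)$, $w$ is the sum of a positive harmonic function and a function vanishing on the boundary. The latter is $O(R^2\lambda^{-2})$, and its gradient at $x$ is $O(R\lambda^{-2})$. The gradient estimate for positive harmonic functions thus gives
\[
|\nabla w(x)|\le C\big(w(x)/R+R\lambda^{-2}\big).
\]
Taking $R=\lambda\sqrt{w(x)}$, we find $|\nabla(\lambda\sqrt w)|\le C$. Since $\int e^U=1$, $U$ vanishes at some point, and there $\lambda\sqrt w\le1$. By periodicity, $\lambda\sqrt w\le C$ everywhere.

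Now fix $x_0$, and put $w_0=w(x_0)$ and $R=c\lambda\sqrt{w_0}$. If $c=c(d)$ is small, then $R\le1$ and $w_0/2\le w\le2w_0$ on $B=B_R(x_0)$. On this ball $n=Ae^{1-w}$ satisfies
\[
R|\nabla n|\le CAw_0e^{-w_0/2}\le CA,
\]
and so $R^\alpha[n]_{\alpha,B}\le CA$. The interior Schauder estimate \cite[Theorem 4.6]{GT} yields
\[
|\nabla^2w(x_0)|\le C\big(R^{-2}w_0+\|\Delta w\|_{L^\infty}+R^\alpha[\Delta w]_{\alpha,B}\big)\le C\e^{-2}(A+[\rho]_\alpha).\qedhere
\]
\end{proof}

\section{Estimates along Characteristics}\label{sec:char}

In this section $d=2,3$. Given a probability density $f_0$, we write $\|\cdot\|_0$ for the norm of $L^2(f_0\di z)$.

\subsection{Velocity Averaging for the Difference of Two Flows}

\begin{prop}\label{prop:avg}
For $i=1,2$, let $Z_i=(X_i,V_i)$ be the flow of a field $E_i$ that is bounded and log-Lipschitz in $x$, with constants integrable in time. Suppose that $Z_i(s)_\#f_0\le M(1+|v|)^{-k}$ for $s\in[0,t]$, and let $\rho_i(s)=X_i(s)_\#f_0$. Then
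\[
\int_0^t\|\rho_1-\rho_2\|_{\dot H^{-7/8}}\di s\le CM^{1/2}\int_0^t\Big[(1+\|E_2\|_{L^\infty})\|Z_1-Z_2\|_0+\|\dot V_1-\dot V_2\|_0\Big]\di s.
\]
\end{prop}

\begin{proof}
Let $L^2_k$ and $H^1_k$ be the spaces on $\T^d\times\R^d$ defined by the measure $(1+|v|)^{-k}\di x\di v$.

\emph{Step 1: Test functions along the flows.} We claim that, for $\Psi\in C^1(\T^d\times\R^d)$,
\begin{equation}\label{eq:test}
\|\Psi(Z_i)\|_0\le M^{1/2}\|\Psi\|_{L^2_k},\qquad
\int|\Psi(Z_1)-\Psi(Z_2)|f_0\di z\le CM^{1/2}\|\Psi\|_{H^1_k}\|Z_1-Z_2\|_0.
\end{equation}
The first bound is immediate. For the second we use a maximal function, as in \cite{CDL}. Let $\mathcal M$ be the maximal operator over balls of $\R^{2d}$ of radius at most $2$, and let $H=|\Psi|+\mathcal M|\nabla\Psi|$. Then
\[
|\Psi(z)-\Psi(z')|\le C|z-z'|\big(H(z)+H(z')\big).
\]
This is the classical pointwise inequality if $|z-z'|\le1$, and is trivial otherwise. The weight is comparable to a constant on each unit ball, so $\mathcal M$ is bounded on $L^2_k$. The claim follows from the Cauchy--Schwarz inequality and the first bound applied to $H$.

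\emph{Step 2: Averages along lines.} Let $N\ge1$, and let $P_N$ be the projection onto the frequencies $N\le|m|<2N$. If $\psi(\theta,\cdot)=P_N\psi(\theta,\cdot)$ for $0\le\theta\le\tau$, then
\begin{equation}\label{eq:lines}
\Big\|\int_0^\tau\psi(\theta,x+\theta v)\di\theta\Big\|_{L^2_k}\le C(\tau/N)^{1/2}\sup_\theta\|\psi(\theta)\|_{L^2}.
\end{equation}
Indeed, the $m$-th Fourier coefficient in $x$ is $\int_0^\tau\hat\psi(\theta,m)e^{2\pi i\theta m\cdot v}\di\theta$. It depends only on the component of $v$ along $m$, and the integral of the weight over the other components is bounded. By Plancherel's theorem in one variable, its squared weighted norm is at most $C|m|^{-1}\int_0^\tau|\hat\psi(\theta,m)|^2\di\theta$. Summing over $m$ gives \eqref{eq:lines}.

\emph{Step 3: Duality.} Let $\varphi(s,x)=P_N\varphi(s,x)$ be smooth, compactly supported in $0<s<t$ and extended by zero, with $\|\varphi(s)\|_{L^2}\le1$. Take $\tau=N^{-1/2}$ and set
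\[
\Theta(s,x,v)=\frac1\tau\int_0^\tau\varphi(s+\theta,x+\theta v)\di\theta,\qquad
\Psi(s,x,v)=\int_0^\tau\Big(1-\frac\theta\tau\Big)\varphi(s+\theta,x+\theta v)\di\theta.
\]
Integration by parts in $\theta$ gives $(\partial_s+v\cdot\nabla_x)\Psi=\Theta-\varphi$. In \eqref{eq:lines}, an $x$-derivative costs a factor $CN$ and a $v$-derivative a factor $C\tau N$. Hence
\begin{equation}\label{eq:34}
\|\Theta(s)\|_{H^1_k}+\|\nabla_v\Psi(s)\|_{H^1_k}\le C(\tau/N)^{1/2}\big(N/\tau+\tau N^2\big)\le CN^{3/4}.
\end{equation}
We have
\[
\frac{\di}{\di s}\Psi(s,Z_i)=\Theta(s,Z_i)-\varphi(s,X_i)+\dot V_i\cdot\nabla_v\Psi(s,Z_i).
\]
The difference $\Psi(s,Z_1)-\Psi(s,Z_2)$ vanishes at $s=0$, where the flows agree, and at $s=t$, where $\Psi=0$. Consequently
\begin{multline*}
\int_0^t\!\!\int\varphi\,(\rho_1-\rho_2)\di x\di s=\int_0^t\!\!\int\Big[\Theta(Z_1)-\Theta(Z_2)+\dot V_2\cdot\big(\nabla_v\Psi(Z_1)-\nabla_v\Psi(Z_2)\big)\\
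+(\dot V_1-\dot V_2)\cdot\nabla_v\Psi(Z_1)\Big]f_0\di z\di s.
\end{multline*}
We apply \eqref{eq:test} and \eqref{eq:34}, and take the supremum over $\varphi$. This bounds $\int_0^t\|P_N(\rho_1-\rho_2)\|_{L^2}\di s$ by $N^{3/4}$ times the right hand side of the proposition. Finally we multiply by $N^{-7/8}$ and sum over $N=1,2,4,\dots$.
\end{proof}

\subsection{Choice of Scales}\label{sec:scales}

For the rest of this section, we assume the hypotheses of Theorem~\ref{thm:main} and drop the index $\e$. Let $a(t)=\|\rho_g(t)\|_{C^{0,\alpha}}$ in Case A, and $a(t)=\|\rho_g(t)\|_{L^\infty}$ in Cases B and C. Then $a\ge1$ and $\int_0^Ta\le C_0$. Define the growth rate
\[
\gamma=\e^{-1}\ \text{ (Case A)},\qquad\gamma=\e^{-1}|\log\e|^{1/2}\ \text{ (Case B)},\qquad\gamma=\e^{-1}|\log\eta|^{1/2}\ \text{ (Case C)}.
\]
By \eqref{eq:eta}, in each case
\begin{equation}\label{eq:gamma}
C_0\gamma\le C_*^{-1/2}|\log\eta|.
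\end{equation}
The constants $C$ do not depend on $C_*$ or $C_0$. We always take $\e$ small, in a way that may depend on both.

Set $M=\e^{-p-3k-1}\ge\e^{-7}$. Then $|\log\eta|\le\e^{-3}$ and $\e^{-2}\le\gamma^2\le M$. We will often use that any fixed positive power of $\eta$ is smaller than any fixed negative power of $M$.

Let $Z$ be the flow of a field $E$. Since $Z$ preserves volume, (H3) shows that $Z(t)_\#f_0\le\e^{-p}(1+\int_0^t\|E\|_{L^\infty})^k(1+|v|)^{-k}$. Therefore
\begin{equation}\label{eq:M}
\int_0^t\|E\|_{L^\infty}\di s\le\e^{-3}\quad\Longrightarrow\quad Z(t)_\#f_0\le M(1+|v|)^{-k}\ \text{ and }\ X(t)_\#f_0\le M.
\end{equation}
By \eqref{eq:loglip}, $\int_0^T\|E_g\|_{L^\infty}\le\e^{-3}$. So the bounds in \eqref{eq:M} hold on $[0,T]$ for
\[
h(t):=Z_g(t)_\#f_0,
\]
which is the perturbed datum transported by the reference flow.

Let $\pi$ be a $W_1$-optimal coupling of $f_0$ and $g_0$. We call a pair $(z,z')$ \emph{good} if its distance is at most $\eta^{1/2}$, and we lift good pairs so as to realize this distance. The other pairs have $\pi$-measure at most $\eta^{1/2}$. Define
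\[
\omega(t)=\sup_{(z,z')\text{ good}}\Big(|X_g(t,z)-X_g(t,z')|+\gamma^{-1}|V_g(t,z)-V_g(t,z')|\Big).
\]
Since $\|E_g\|_{L^\infty}$ is integrable, this is the supremum of a bounded equicontinuous family. Thus $\omega$ is continuous.

\subsection{The Reference Field along Curves}

\begin{prop}\label{prop:curves}
Let $\eta^{1/5}\le r\le\eta^{1/10}$, and suppose that $\omega\le r$ on $[s,t]\subset[0,T]$. Let $y_0,y_1\in W^{2,1}([s,t];\R^d)$ satisfy $\int_s^t|\ddot y_i|\le M$, and put $\xi=y_1-y_0$. Then
\[
\Big|\int_s^t\big(E_g(\tau,y_1)-E_g(\tau,y_0)\big)\di\tau\Big|\le C_1\gamma^2\int_s^ta\,(|\xi|+r)\di\tau+|\xi(s)|+\int_s^t|\dot\xi|\di\tau,
\]
where $C_1$ depends only on $d,k,p,\alpha$.
\end{prop}

\begin{proof}
Case A follows from Lemma~\ref{lem:holder}, and Case C from \eqref{eq:loglip}. We treat Case B, so $d=2$.

\emph{Step 1: Bounds on $g$ above the scale $r$.} Let $\tau\in[s,t]$ and $r\le R\le1/4$. Suppose that $(z,z')$ is good and $Z_g(\tau,z')\in B_R(x)\times B_{1/M}(v)$. Since $\gamma r\le1/M$, we then have $Z_g(\tau,z)\in B_{2R}(x)\times B_{2/M}(v)$. Recall that $h\le M$, and note that $\eta^{1/2}\le r^2/M$. This gives the first of the bounds
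\begin{equation}\label{eq:morrey}
g(\tau)\big(B_R(x)\times B_{1/M}(v)\big)\le CR^2/M,\qquad\int_{B_R(x)}\rho_g(\tau)\le CMR^2.
\end{equation}
The second follows in the same way from $\rho_h\le M$.

\emph{Step 2: Removal of the scales below $r$.} Fix a time at which $a<\infty$. Let $\tilde\rho=\chi_r*\rho_g$, so that $\tilde\rho\le\min(a,CM)$ by \eqref{eq:morrey}. Let $\tilde U,\tilde n,\tilde E$ be induced by $\tilde\rho$. We claim that
\begin{equation}\label{eq:tilde}
\|E_g-\tilde E\|_{L^\infty}\le2\e^{-2}ar.
\end{equation}
Let $\Gamma_r$ be the radial solution of $-\Delta\Gamma_r=\delta_0-\chi_r$ that vanishes outside $B_r$, extended periodically. On $B_r$,
\[
\nabla\Gamma_r(x)=-\frac{x}{2\pi|x|^2}\int_{|y|>|x|}\chi_r\di y,\qquad0\le\Gamma_r(x)\le\frac1{2\pi}\log\frac r{|x|}.
\]
Thus $\|\nabla\Gamma_r\|_{L^1}\le r$ and $\|\Gamma_r\|_{L^2}\le Cr$. Moreover $\chi_r*K=K+\nabla\Gamma_r$.

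Put $u=U_g-\tilde U$ and $\bar u=\e^{-2}\Gamma_r*\rho_g$. By \eqref{eq:morrey}, $\int_{B_r(x)}\rho_g^2\le CaMr^2$, and hence $\|\bar u\|_{L^\infty}\le C\e^{-2}(aM)^{1/2}r^2$. The function $\e^2\Delta(u-\bar u)=n_g-\tilde n$ is Lipschitz and has the sign of $u$. So $u-\bar u$ is $C^2$, with $u\le0$ at its maximum and $u\ge0$ at its minimum. It follows that $\|u\|_{L^\infty}\le2\|\bar u\|_{L^\infty}$.

Next, $|n_g-\tilde n|\le(n_g+\tilde n)|u|$. For any probability density $n\le a$, splitting the integral at radius $a^{-1/2}$ gives $|K|*n\le Ca^{1/2}$. Therefore
\[
\|K*(n_g-\tilde n)\|_{L^\infty}\le C\e^{-2}M^{1/2}ar^2\le ar.
\]
Since $\e^2(E_g-\tilde E)=-\nabla\Gamma_r*\rho_g-K*(n_g-\tilde n)$, this proves \eqref{eq:tilde}.

\emph{Step 3: Large scales and electrons.} Let $\ell=M^{-5}>r$ and $J=\nabla(\Gamma_r-\Gamma_\ell)$. Then
\[
\e^2\tilde E=J*\rho_g+(\chi_\ell*K)*(\rho_g-\tilde n)+\nabla\Gamma_\ell*\tilde n.
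\]
Since $|\nabla(\chi_\ell*K)|\le C(\ell+|x|)^{-2}$, the second term has Lipschitz constant at most $Ca|\log\ell|\le Ca|\log\e|$. The third term has Lipschitz constant at most
\[
\ell\|\tilde n\|_{L^\infty}\|\tilde E\|_{L^\infty}\le C\ell a\e^{-2}M\le a.
\]
In view of \eqref{eq:tilde}, and since $C\e^{-2}M^{-1}\le1$, it now suffices to prove that
\begin{equation}\label{eq:J}
\Big|\int_s^t\big(J*\rho_g(y_1)-J*\rho_g(y_0)\big)\di\tau\Big|\le C\int_s^ta|\xi|\di\tau+\frac CM\Big(|\xi(s)|+\int_s^t|\dot\xi|\di\tau\Big).
\end{equation}

\emph{Step 4: Intermediate scales.} The kernel $J$ is a smooth gradient supported in $\overline B_\ell$, with
\[
\operatorname{div}J=\chi_r-\chi_\ell,\qquad|J|\le C(r+|x|)^{-1},\qquad|\nabla J|\le C(r+|x|)^{-2}.
\]
Identify $\R^2$ with $\mathbb C$. Let $j=J_1-iJ_2$, and let $\partial,\bar\partial$ be the Wirtinger derivatives. The derivative of $j$ in the direction $\xi$ is $\xi\,\partial j+\bar\xi\,\bar\partial j$. Since $J$ is a gradient, $\bar\partial j=\frac12(\chi_r-\chi_\ell)$.

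For $\theta\in[0,1]$ and $z$ in phase space, put $q(\tau)=y_0+\theta\xi-X_g(\tau,z)$ and $w=\dot q$. The left hand side of \eqref{eq:J} is the modulus of
\[
\int_0^1\!\!\int_s^t\!\!\int\big(\xi\,\partial j(q)+\bar\xi\,\bar\partial j(q)\big)\di g_0(z)\di\tau\di\theta.
\]
Let $\beta(w)=\bar w/\max(|w|,M^{-1})^2$. This function is bounded by $M$ and is $M^2$-Lipschitz. Also $0\le w\beta\le1$, with $w\beta=1$ when $|w|\ge1/M$. Since $\frac{\di}{\di\tau}j(q)=w\,\partial j+\bar w\,\bar\partial j$, we have
\begin{equation}\label{eq:identity}
\xi\,\partial j+\bar\xi\,\bar\partial j=(\bar\xi-\xi\bar w\beta)\,\bar\partial j+(1-w\beta)\,\xi\,\partial j+\xi\beta\,\frac{\di}{\di\tau}j(q).
\end{equation}
We estimate the three terms on the right in turn.

The first is bounded by $|\xi|(\chi_r+\chi_\ell)(q)$, so its integral against $g_0$ is at most $2a|\xi|$.

The second vanishes unless $V_g(\tau,z)\in B_{1/M}(\dot y_0+\theta\dot\xi)$. We apply the first bound in \eqref{eq:morrey} at the dyadic radii between $r$ and $\ell$. The integral against $g_0$ is then at most $C|\xi|\,|\log r|/M\le C|\xi|$.

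In the third we integrate by parts in $\tau$. By the second bound in \eqref{eq:morrey}, $\int|j(q)|\di g_0\le CM\ell$ at every time in $[s,t]$. Moreover $|\dot w|\le|\ddot y_0|+|\ddot y_1|+\|E_g\|_{L^\infty}$. This bound is independent of $z$, and its time integral is at most $3M$. The contribution of the third term is therefore at most
\[
CM\ell\Big((2M+3M^3)\sup_{[s,t]}|\xi|+M\int_s^t|\dot\xi|\Big)\le CM^4\ell\Big(|\xi(s)|+\int_s^t|\dot\xi|\Big).
\]
As $\ell=M^{-5}$, this proves \eqref{eq:J}.
\end{proof}

\subsection{Growth Estimate for the Reference Flow}

\begin{lemma}\label{lem:flow}
If $C_*$ is large enough, then on $[0,T]$
\[
\omega\le\eta^{1/10},\qquad W_2(\rho_h,\rho_g)\le2\eta^{1/10},\qquad W_1(h,g)\le2\gamma\eta^{1/10}.
\]
\end{lemma}

\begin{proof}
Let $c=1/(8+16C_1)$. Choose $0=t_0<\dots<t_N=T$ with $\int_{t_i}^{t_{i+1}}a\le c/\gamma$ and $N\le1+C_0\gamma/c$. In particular $t_{i+1}-t_i\le c/\gamma$. Put $r_i=2^i\eta^{1/5}$. By \eqref{eq:gamma}, $r_N\le\eta^{1/10}$ if $C_*$ is large.

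We have $\omega(0)\le r_0$. Assume that $\omega(t_i)\le r_i$, and let $r=r_{i+1}$. Suppose that $\omega\le r$ on $[t_i,t]$ for some $t\le t_{i+1}$. For a good pair, $\xi=X_g(\cdot,z)-X_g(\cdot,z')$ satisfies $|\xi|\le r$ and $\int_{t_i}^t|\dot\xi|\le cr$. Proposition~\ref{prop:curves} then gives
\[
|\xi(t)|+\gamma^{-1}|\dot\xi(t)|\le r_i+cr+2C_1cr+2\gamma^{-1}r\le\tfrac34r.
\]
By continuity, $\omega\le r_{i+1}$ on all of $[t_i,t_{i+1}]$. The first bound follows by induction.

For the other two, we transport both marginals of $\pi$ by $Z_g(t)$ and separate the good pairs from the rest. The torus has diameter at most $1$, and velocities change by at most $\e^{-3}$. Hence
\[
W_2(\rho_h,\rho_g)^2\le\omega^2+\eta^{1/2},\qquad W_1(h,g)\le\gamma\omega+\eta+(1+2\e^{-3})\eta^{1/2}.\qedhere
\]
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Case $d=1$}

\begin{prop}\label{prop:stab1}
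Let $d=1$, and let $f,g$ be weak solutions of \eqref{eq:vpme} with $a(t)=\|\rho_g(t)\|_{L^\infty}$ integrable. Then
\[
W_1(f(t),g(t))\le\e^{-1}\exp\Big(\frac{20}\e\int_0^ta\di s\Big)W_1(f(0),g(0)).
\]
\end{prop}

\begin{proof}
We may assume that the right hand side is finite. Both fields are bounded by $\e^{-2}$. By the superposition principle, there are random characteristics $(X_1,V_1)$ of $E_f$ and $(X_2,V_2)$ of $E_g$, with laws $f(t)$ and $g(t)$, whose initial values are optimally coupled. The function
\[
D(t)=\e^{-1}\EE|X_1-X_2|+\EE|V_1-V_2|
\]
is bounded, and $W_1(f,g)\le D$. Proposition~\ref{prop:field1} gives $D(t)\le D(0)+20\e^{-1}\int_0^taD\di s$. We conclude by Gr\"onwall's inequality, since $D(0)\le\e^{-1}W_1(f(0),g(0))$.
\end{proof}

\subsection{Case $d=2,3$}

We keep the notation of Section~\ref{sec:scales}, and now fix $r=\eta^{1/10}$. We compare $f=(Z_f)_\#f_0$ with $h=(Z_g)_\#f_0$ by means of
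\[
\xi(t,z)=X_f(t,z)-X_g(t,z),\qquad D(t)=\gamma\|\xi(t)\|_0+\|\dot\xi(t)\|_0.
\]
The function $D$ is continuous, and $D(0)=0$.

\begin{prop}\label{prop:stab23}
If $C_*$ is large enough, then $D\le\frac12r^{1/4}$ on $[0,T]$ for all small $\e$.
\end{prop}

\begin{proof}
Let $T'\in(0,T]$ be the largest time such that
\begin{equation}\label{eq:boot}
\int_0^{T'}\|E_f\|_{L^\infty}\di s\le\e^{-3},\qquad D\le r^{1/4}\ \text{ on }[0,T'].
\end{equation}
We will improve both bounds by a factor $2$, which forces $T'=T$. On $[0,T']$ the bounds in \eqref{eq:M} hold for $f$ as well as for $h$. By Lemma~\ref{lem:flow},
\[
W_2(\rho_f,\rho_h)\le\|\xi\|_0,\qquad W_2(\rho_h,\rho_g)\le2r,\qquad W_2(\rho_f,\rho_g)\le3r^{1/4}.
\]

\emph{Step 1: Averaged densities.} Let $\ell=M^{-40}$. By \eqref{eq:moll},
\begin{equation}\label{eq:2a}
\chi_\ell*\rho_f\le2a,\qquad\chi_\ell*\rho_h\le2a.
\end{equation}
Both $\rho_f$ and $\rho_g$ are bounded by $Ma$, so \eqref{eq:crude} gives
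\[
\chi_\ell*n_f\le a+C\ell^{-d/2}\e^{-1}Ma\,r^{1/4}\le2a.
\]
Applying \eqref{eq:Kcoarse} to $\rho_f$ and $n_f$, we find $\|E_f\|_{L^\infty}\le C\e^{-2}a$. Hence $\int_0^{T'}\|E_f\|_{L^\infty}\le CC_0\e^{-2}\le\frac12\e^{-3}$.

\emph{Step 2: Crude bounds on the force.} Write $\ddot\xi=F_1+F_2+F_3$, where
\[
F_1=(E_f-E[\rho_h])(X_f),\qquad F_2=(E[\rho_h]-E_g)(X_f),\qquad F_3=E_g(X_f)-E_g(X_g).
\]
By \eqref{eq:crude}, \eqref{eq:loglip} and the bound $\rho_f\le M$,
\begin{equation}\label{eq:F}
\|F_1\|_0\le M^2D,\qquad\|F_2\|_0\le M^2ar,\qquad\|F_3\|_0\le CMa(D+r).
\end{equation}
Also $\|Z_f-Z_g\|_0\le D$ and $1+\|E_g\|_{L^\infty}\le Ma$. So Proposition~\ref{prop:avg} yields, for $t\le T'$,
\begin{equation}\label{eq:gain}
\int_0^t\|\rho_f-\rho_h\|_{\dot H^{-7/8}}\di s\le CM^{5/2}\int_0^ta(D+r)\di s.
\end{equation}

\emph{Step 3: Refined bounds on the force.} We insert \eqref{eq:2a} and \eqref{eq:gain} into \eqref{eq:coarse}. Since $C\e^{-3}M^{7/2}\ell^{1/8}=C\e^{-3}M^{-3/2}\le1$, we obtain
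\[
\int_0^t\|F_1\|_0\di s\le2\e^{-2}\int_0^ta\|\xi\|_0\di s+\int_0^ta(D+r)\di s.
\]
By Lemma~\ref{lem:flow} and \eqref{eq:boot}, Proposition~\ref{prop:curves} applies on $[0,t]$ to the curves $X_g(\cdot,z)$ and $X_f(\cdot,z)$, for every $z$. As $\xi(0)=0$, Minkowski's inequality gives
\[
\Big\|\int_0^tF_3\di s\Big\|_0\le C_1\gamma^2\int_0^ta(\|\xi\|_0+r)\di s+\int_0^t\|\dot\xi\|_0\di s.
\]
For $F_2$ we keep the bound in \eqref{eq:F}.

\emph{Step 4: Conclusion.} We have $\gamma\|\xi(t)\|_0\le\gamma\int_0^tD\di s$ and $\e^{-2}\|\xi\|_0\le\gamma^2\|\xi\|_0\le\gamma D$. Step 3 therefore implies
\[
D(t)\le C\gamma\int_0^taD\di s+CC_0M^2r.
\]
By \eqref{eq:gamma}, $\exp(CC_0\gamma)\le r^{-1/2}$ if $C_*$ is large. Gr\"onwall's inequality then gives
\[
D\le CC_0M^2r^{1/2}\le\tfrac12r^{1/4}\quad\text{on }[0,T'].\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

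\subsubsection{Case $d=1$}
Take $C_*=40$. By Proposition~\ref{prop:stab1}, $W_1(f_\e,g_\e)\le\e^{-1}\eta^{1/2}$ on $[0,T]$. This gives \eqref{eq:main} for small $\e$.

\subsubsection{Case $d=2,3$}
Take $C_*$ as required by Lemma~\ref{lem:flow} and Proposition~\ref{prop:stab23}. Then, on $[0,T]$,
\[
W_1(f_\e,g_\e)\le W_1(f_\e,h)+W_1(h,g_\e)\le D+2\gamma r\le r^{1/4}=\eta^{1/40}.
\]
In every dimension, the convergence of $f_\e$ to $g$ follows from \eqref{eq:main}, (H2) and the triangle inequality.\qed

\subsection{Proof of Corollary~\ref{cor}}
The space $H^s(\T^d)$ embeds into $C^{0,\alpha}(\T^d)$ for $0<\alpha<\min(1,s-d/2)$. Hence (H1)$_\alpha$ holds, and Case A of Theorem~\ref{thm:main} applies.\qed

\appendix
\section{Instability at the Scale $\exp(-c/\e)$}\label{app}

The mechanism behind Theorem~\ref{thm:sharp} is that of Han-Kwan and Hauray \cite{HKH}: one rescales an unstable solution of the system with $\e=1$. The scale $\exp(-c/\e)$ is implicit in their construction, which uses Grenier's expansion in powers of a growing mode \cite{Grenier00}. The statements in \cite{HKH} and \cite[Appendix B]{GPI} concern polynomial sizes, so we give a direct proof. For the piecewise constant profile $\mu$ the expansion converges.

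\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
It suffices to treat $d=1$. For $d=2,3$ one multiplies the solution by the indicator function of $(-\frac12,\frac12)^{d-1}$ in the remaining velocity variables.

\emph{Step 1: Reduction to four curves.} Let $(c_1,c_2,c_3,c_4)=\frac1{10}(-2,-1,1,2)$, and consider
\[
F(t,x,v)=5\cdot\one_{\{c_1+w_1<v<c_2+w_2\}}+5\cdot\one_{\{c_3+w_3<v<c_4+w_4\}},
\]
where the $w_l(t,x)$ are smooth and $|w_l|\le1/40$. Then $F$ solves the equations in \eqref{eq:vpme} with $\e=1$ and potential $U$, provided that
\begin{equation}\label{eq:bag}
(\partial_t+c_l\partial_x)w_l=-\partial_x\big(U+\tfrac12w_l^2\big),\qquad(1-\partial_x^2)U+\mathcal N(U)=5\sum_{l=1}^4(-1)^lw_l,
\end{equation}
where $\mathcal N(U)=e^U-1-U$.

\emph{Step 2: A solution for $t\le0$.} Let $\mathcal A$ be the Banach algebra of real-valued series
\[
\sum_{j\ge1}\sum_{|m|\le j}b_{j,m}\,e^{3jt/10+3imx},\qquad\text{with norm }\sum_{j,m}|b_{j,m}|<\infty.
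\]
Its elements are continuous for $t\le0$, smooth for $t<0$, and bounded by $e^{3t/10}$ times their norm. Products contain only terms with $j\ge2$.

The operator $S_l=-(\partial_t+c_l\partial_x)^{-1}\partial_x$ has symbol $-10im/(j+10imc_l)$, so it is bounded on $\mathcal A$. The operator $L=1-\partial_x^2-5\sum_l(-1)^lS_l$ has symbol
\[
L(j,m)=1+9m^2-\frac{100\,m^2(2m^2-j^2)}{(j^2+m^2)(j^2+4m^2)}.
\]
In particular $L(1,\pm1)=0$. The fraction is at most $10$ when $|m|\le j$, and it is non-positive when $|m|\le1$ and $j\ge2$. Hence $L(j,m)\ge1$ for all $j\ge2$ and $|m|\le j$, and $L^{-1}$ is bounded on series with $j\ge2$.

For $\theta\in\R$, consider the following system in $\mathcal A^5$:
\[
U=\theta e^{3t/10}\cos3x+L^{-1}\Big[\frac52\sum_l(-1)^lS_l(w_l^2)-\mathcal N(U)\Big],\qquad w_l=S_l\big(U+\tfrac12w_l^2\big).
\]
Its solutions solve \eqref{eq:bag}. Its linearization at $0$ is the invertible map $(U,w_l)\mapsto(U,w_l-S_lU)$. By the implicit function theorem, for small $\theta$ it has a solution with
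\[
w_l=\theta S_l(e^{3t/10}\cos3x)+O(\theta^2)\quad\text{in }\mathcal A.
\]
Fix $\theta>0$ so small that $\|w_l\|_{\mathcal A}\le1/40$ and $w_4(0,\cdot)\not\equiv0$. The symbol of $S_l$ vanishes for $m=0$, so each $w_l$ has zero mean in $x$. In particular $\rho_F$ has mean $1$, and $w_4(0,\cdot)$ is positive somewhere.

\emph{Step 3: Rescaling.} For $\e=3/(2\pi N)$ with $N\in\mathbb N$, set
\[
f_\e(t,x,v)=F\Big(\frac{t-T}\e,\frac x\e,v\Big),\qquad0\le t\le T.
\]
This function is $1$-periodic in $x$, has mass $1$, and solves \eqref{eq:vpme}. The supports are uniformly bounded, so for large $N$
\[
W_1(f_{0,\e},\mu)\le C\|f_{0,\e}-\mu\|_{L^1}\le Ce^{-3T/(10\e)}\le e^{-T/(4\e)}.
\]
At time $T$ we test with the $1$-Lipschitz function $(v-\frac15)_+$, which vanishes on the support of $\mu$:
\[
W_1(f_\e(T),\mu)\ge\frac52\cdot\frac3{2\pi}\int_0^{2\pi/3}\big(w_4(0,y)\big)_+^2\di y=:c_0>0.\qedhere
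\]
\end{proof}

\end{document}
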